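# A short proof of the high-dimensional Laplace approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Reid bounded the relative error of the Laplace approximation when the dimension $p$ grows with the sample size $n$. We give a short, self-contained proof of their theorem. It rests on one inequality for spherical averages, which follows from the divergence theorem and Hölder's inequality. The proof also removes one hypothesis and improves the rate: in the standard scaling, their mildest assumptions give the optimal error $O(p^2/n)$ in place of $O(p^4/n)$. A small modification proves their saddlepoint theorem.

## 1. Introduction

### The theorem

Let $g=g_n:\mathbb R^p\to\mathbb R$ be a log-posterior, translated so that its maximum is $g(0)=0$. Put

$$
H=-\nabla^2g(0),\qquad C_H=\frac{(\det H)^{1/2}}{(2\pi)^{p/2}},\qquad J=C_H\int_{\mathbb R^p}e^{g},\qquad T=C_H\int_{|x|>\delta}e^{g},
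$$

where $\delta>0$ is fixed. The posterior density is $f=e^g/\int e^g$, and its Laplace approximation is $\hat f=C_He^g$. Thus $f/\hat f=1/J$ at every point.

We write $|\cdot|$ for the Euclidean norm of any array, so for matrices it is the Frobenius norm. Derivatives appearing in hypotheses are understood to be continuous. Consider the following conditions, where $\eta_1,\eta_2>0$ are constants and $M_3,M_4>0$ may depend on $n$.

* **(H2)** $\eta_1nI\preceq-\nabla^2g(x)\preceq\eta_2nI$ for $|x|\le\delta$.
* **(H3)** $\|\nabla^2\partial_kg(0)\|_{\rm op}\le M_3$ for all $k$.
* **(H4)** $\|\nabla^2\partial_k\partial_lg(x)\|_{\rm op}\le M_4$ for all $k,l$ and all $|x|^2\le 2p\log n/n$.

The main theorem of Tang and Reid [1, Theorem 3.1], with its Assumptions 1–4 written out, is the following.

**Theorem A (Tang–Reid).** *Let $n,p\to\infty$. Assume (H2)–(H4) with $M_3=O(n^{c_3})$ and $M_4=O(n^{c_4})$. Assume that the largest absolute row sum of $H^{-1/2}$ is $O(p^{c_\infty}n^{-1/2})$, where $0\le c_\infty\le 1/2$. Suppose that $p=O(n^\alpha)$ and $T=O(\varepsilon)$, where*

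$$
\alpha<\min\Big\{\frac{3-2c_3}{3+2c_\infty},\ \frac{4-2c_4}{5+4c_\infty}\Big\},\qquad
\varepsilon=\max\Big\{\frac{p^{3+2c_\infty}}{n^{3-2c_3}},\ \frac{p^{2+2c_\infty}}{n^{2-c_4}}\Big\}.
$$

*Then $f/\hat f=1+O(\varepsilon)$.*

The limit $p\to\infty$ appears in Assumption 1 of [1]. It is needed there to discard a term $O(n^{-\eta_1p/4})$. We keep this term, so our result also covers bounded $p$. Section 5 shows that for bounded $p$ it cannot be omitted.

### What is new

Put

$$
a=\frac{pM_3}{(\eta_1n)^{3/2}},\qquad b=\frac{p^2M_4}{(\eta_1n)^2}.
$$

**Theorem 1.** *Assume (H2)–(H4), and suppose that $a+b\to0$ as $n\to\infty$. Then*

$$
J=1+O\big(a^2+b+T+n^{-\eta_1p/4}\big).
$$

**Theorem 1 implies Theorem A.** The condition on $\alpha$ gives $\varepsilon\to0$, and

$$
a^2+b=O\Big(\frac{p^2}{n^{3-2c_3}}+\frac{p^2}{n^{2-c_4}}\Big)=O(\varepsilon).
$$

Since $p\to\infty$, we also have $n^{-\eta_1p/4}=O(n^{c_4-2})=O(\varepsilon)$. So $J$, and hence $1/J$, is $1+O(\varepsilon)$. ∎

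The row-sum hypothesis is therefore unnecessary. When $c_3=c_4=1$, Theorem A gives a rate between $p^3/n$ and $p^4/n$, depending on $c_\infty$. In Theorem 1 the corresponding term is always $p^2/n$.

### Earlier proofs

Shun and McCullagh [2] studied the problem by formal expansions. The proof in [1] transforms the derivative tensors, computes Gaussian moments of polynomials of degree up to sixteen, and bounds an exponential moment separately. In the arXiv version, two of these steps need further justification. The moment lemma concerns constant matrices but is applied to matrices that depend on the integration variable. The exponential moment lemma replaces a factor $2^p$ by $2$. We use no lemma from [1].

The rate $p^2/n$ is known when the derivatives are bounded in the *tensor* operator norm.

* Anya Katsevich [3] proved it, together with expansions of all orders and a matching lower bound. The proof uses Gaussian concentration through a logarithmic Sobolev argument.
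* Alexander Katsevich [4] proved it for the saddlepoint approximation. This is the shortest earlier argument we know. It uses the Brascamp–Lieb inequality for a family of tilted measures on a ball, moment bounds under those measures, and thermodynamic integration.
* The two authors together [5] expanded $\log J$ beyond the range $p^2\ll n$, using polynomial changes of variables.

These bounds do not imply Theorem A. Conditions (H3) and (H4) control only matrix slices of the derivative tensors. The tensor norms can be larger by factors $\sqrt p$ and $p$, as the functions $(\sum x_k)^3$ and $(\sum x_k)^4$ show. Converting norms produces a term $p^3/n^{2-c_4}$, which exceeds the corresponding term of $\varepsilon$ when $c_\infty<1/2$.

Our proof replaces the separate estimates of the mean, the variance and the exponential moment by one elementary inequality. It uses no concentration theorem, tilted measure or Gaussian pairing formula. Tensor-norm bounds imply slice bounds, so it also recovers the leading rate of [3, 4] under the present Hessian and tail hypotheses. It does not give their higher-order terms or explicit constants.

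### Credit for ideas

Differentiating spherical means of $|F|^q$ is the idea behind the classical Hardy–Stein identity. Lemma 2 below is a spherical analogue of Zakai's moment inequality for stochastic integrals [6]. Iterating a gradient inequality to obtain exponential moments from a Hessian bound is the idea of second-order concentration [7, 8]. Using the oddness of the cubic term, and concavity for the tails, is standard; see [1, 3].

## 2. An inequality for spherical averages

Let $B=\{z\in\mathbb R^p:|z|\le\sqrt p\}$, and let $U$ be uniform on the boundary of $B$. For a scalar- or array-valued function $F$ on $B$, put

$$
\|F\|_q=\max_{0\le t\le1}\big(\mathbb E|F(tU)|^q\big)^{1/q}.
$$

The gradient and the Laplacian act componentwise.

**Lemma 2.** *If $F:B\to\mathbb R^N$ is $C^2$, $F(0)=0$ and $q\ge2$, then*

$$
\|F\|_q\le\sqrt q\,\|\nabla F\|_q+\|\Delta F\|_q .
$$

*Proof.* Let $m(t)=\mathbb E|F(tU)|^q$. Let $\lambda\ge0$ be the least constant such that $m(t)\le(\lambda t)^q$ on $[0,1]$. It is finite because $F(0)=0$. Since $\|F\|_q\le\lambda$, it suffices to bound $\lambda$, and we may assume $\lambda>0$.

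By the divergence theorem, $m'(t)$ equals $t$ times the average of $\Delta|F|^q$ over the ball $tB$. By the chain rule,

$$
\Delta|F|^q\le q|F|^{q-1}|\Delta F|+q(q-1)|F|^{q-2}|\nabla F|^2 .
$$

Applying Hölder's inequality on each centred sphere in $tB$ gives

$$
\begin{aligned}
m'(t)&\le t\Big[q(\lambda t)^{q-1}\|\Delta F\|_q+q^2(\lambda t)^{q-2}\|\nabla F\|_q^2\Big]\\
&\le qt^{q-1}\lambda^{q-2}\Big[\lambda\|\Delta F\|_q+q\|\nabla F\|_q^2\Big].
\end{aligned}
$$

Integrate from $0$ to $t$. The minimality of $\lambda$ then gives $\lambda^2\le\lambda\|\Delta F\|_q+q\|\nabla F\|_q^2$. Hence $\lambda\le\|\Delta F\|_q+\sqrt q\,\|\nabla F\|_q$. ∎

Suppose now that $F$ is $C^4$ and that $F$, $\nabla F$ and $\Delta F$ all vanish at $0$. Applying the lemma to each of these three functions gives

$$
\begin{aligned}
\|F\|_q&\le q\|\nabla^2F\|_q+2\sqrt q\,\|\nabla\Delta F\|_q+\|\Delta^2F\|_q\\
&\le3q\,\sup_B\max\big\{|\nabla^2F|,\ |\nabla\Delta F|,\ |\Delta^2F|\big\}.
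\end{aligned}\tag{1}
$$

## 3. Proof of Theorem 1

Write

$$
g(x)=-\tfrac12x^\top Hx+P(x)+R(x),
$$

where $P$ is the cubic Taylor term of $g$ at $0$. Then $R$ has the same fourth derivatives as $g$, and its derivatives of order at most three vanish at $0$.

A Gaussian vector $X\sim N(0,H^{-1})$ can be written as

$$
X=\sigma H^{-1/2}U,
$$

where $\sigma>0$ is independent of $U$ and $p\sigma^2\sim\chi_p^2$. We write $\mathbb E_U$ for expectation with $\sigma$ fixed. Put

$$
\tau^2=\min\{2\eta_1\log n,\ (a+b)^{-1/4}\},\qquad
\mathcal E=\{x:x^\top Hx\le p\tau^2\}.
$$

Then $\tau\to\infty$, and $X\in\mathcal E$ exactly when $\sigma\le\tau$. By (H2), $\mathcal E$ lies in the ball where (H4) holds. Throughout, $n$ is sufficiently large.

### Step 1. Moments at a fixed radius

We claim that for $\sigma\le\tau$ and all $q\ge2$,

$$
\big(\mathbb E_U|P(X)|^q\big)^{1/q}\le3q\,a\sigma^3,\qquad
\big(\mathbb E_U|R(X)|^q\big)^{1/q}\le3q\,b\sigma^4. \tag{2}
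$$

Let $A=\sigma H^{-1/2}$ and $s=\sigma/\sqrt{\eta_1n}$, so that $\|A\|_{\rm op}\le s$. For $z\in B$, the point $x=Az$ lies in $\mathcal E$ and satisfies $|x|\le s\sqrt p$. In the variable $x$, the Laplacian $\Delta_z$ becomes

$$
L=\sum_{k=1}^p\partial_k\partial_{v_k},\qquad v_k=A^2e_k,\qquad |v_k|\le s^2,
$$

where $\partial_v=v\cdot\nabla$ and $e_k$ is the $k$th coordinate vector. So if $F(z)=G(Az)$, then

$$
|\nabla^2F|\le s^2|\nabla^2G|,\qquad
|\nabla\Delta F|\le s|\nabla LG|,\qquad
|\Delta^2F|=|L^2G|. \tag{3}
$$

*Take $G=P$.* By (H3), $|\nabla\partial_k\partial_vP|\le M_3|v|$ for every $v$, and hence $|\nabla\partial_kP(x)|\le M_3|x|$. Summing over $k$,

$$
|\nabla^2P|\le\sqrt p\,M_3|x|,\qquad|\nabla LP|\le pM_3s^2,\qquad L^2P=0 .
$$

Each quantity in (3) is therefore at most $pM_3s^3=a\sigma^3$.

*Take $G=R$.* By (H4), $|\partial_k\partial_l\partial_u\partial_vR|\le M_4|u||v|$ on $\mathcal E$ for all $u,v$. Integrating along the segment from $0$ to $x$ gives $|\partial_k\partial_l\partial_vR(x)|\le M_4|x||v|$, and then $|\partial_k\partial_lR(x)|\le M_4|x|^2$. Summing over $k$ and $l$,

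$$
|\nabla^2R|\le pM_4|x|^2,\qquad|\nabla LR|\le p^{3/2}M_4|x|s^2,\qquad|L^2R|\le p^2M_4s^4 .
$$

Each quantity in (3) is therefore at most $p^2M_4s^4=b\sigma^4$.

Now (1) gives (2). Taylor's formula and the same bounds on $\nabla^2F$ also give the crude pointwise estimates

$$
|P(X)|\le p\,a\sigma^3,\qquad|R(X)|\le p\,b\sigma^4. \tag{4}
$$

### Step 2. The integral over $\mathcal E$

Let $W=P(X)+R(X)$ and $\omega=a\sigma^3+b\sigma^4$. For $\sigma\le\tau$ we have

$$
\omega\le(a+b)\tau^4\le(a+b)^{1/2}\le\frac1{6e}.
$$

Since $P$ is odd, $\mathbb E_UP(X)=0$. Expand the exponential, and use (2) and $q^q\le e^qq!$:

$$
\big|\mathbb E_Ue^W-1\big|
\le\mathbb E_U|R(X)|+\sum_{q\ge2}\frac{(3q\omega)^q}{q!}
\le6b\sigma^4+2(3e\omega)^2. \tag{5}
$$

Now average over $\sigma\le\tau$. Since $\mathbb E\sigma^8=(1+\frac2p)(1+\frac4p)(1+\frac6p)\le105$, we obtain

$$
C_H\int_{\mathcal E}e^g=\mathbb E\big[e^W\mathbf 1_{\sigma\le\tau}\big]
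=1-\Pr(X\notin\mathcal E)+O(a^2+b). \tag{6}
$$

### Step 3. The tails

On the boundary of $\mathcal E$, (4) gives $g\le p-p\tau^2/2$. By (H2), $g$ decreases along rays from $0$ in the ball $|x|\le\delta$. So at points of this ball outside $\mathcal E$ we have both

$$
g(x)\le p-\tfrac12p\tau^2
\qquad\text{and}\qquad
g(x)\le-\tfrac12\eta_1n|x|^2,
$$

the second directly from (H2). Average the two bounds and use $\det H\le(\eta_2n)^p$. Since $\tau\to\infty$,

$$
C_H\int_{\{|x|\le\delta\}\setminus\mathcal E}e^g
\le e^{p/2-p\tau^2/4}\Big(\frac{2\eta_2}{\eta_1}\Big)^{p/2}
\le e^{-p\tau^2/8}.
$$

The function $-\frac12x^\top Hx$ satisfies the same two bounds everywhere outside $\mathcal E$. Hence also $\Pr(X\notin\mathcal E)\le e^{-p\tau^2/8}$. By the choice of $\tau$,

$$
e^{-p\tau^2/8}\le n^{-\eta_1p/4}+\exp\big(-\tfrac18(a+b)^{-1/4}\big)
=n^{-\eta_1p/4}+O\big((a+b)^2\big).
$$

The remaining region contributes at most $T$ to $J$. Together with (6), this proves Theorem 1. ∎

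## 4. The saddlepoint and marginal approximations

### Saddlepoint approximation

Let $K$ be the cumulant generating function of a random vector with density $f$, and let $\hat t$ solve $\nabla K(\hat t)=\xi$. Put

$$
g(x)=K(\hat t+ix)-K(\hat t)-ix^\top\xi .
$$

Then $g(0)=0$, $\nabla g(0)=0$, the matrix $H=\nabla^2K(\hat t)$ is real, and the cubic term $P$ is purely imaginary. Define $J$ and $T$ as before. In the setting of [1, Section 5], the Fourier inversion formula says that $f(\xi)/\hat f(\xi)=J$, where $\hat f$ is now the saddlepoint approximation.

**Theorem 3.** *Suppose that $\operatorname{Re}g$ satisfies (H2) and that $g$ satisfies (H3) and (H4). If $b\to0$ and $p\log n/n\to0$, then*

$$
J=1+O\big(a^2+b+|T|+n^{-\eta_1p/4}\big).
$$

*Proof.* Define $\tau$ with $b$ in place of $a+b$. Step 1 is unchanged, because Lemma 2 applies to functions with values in $\mathbb C=\mathbb R^2$. Since $P$ is purely imaginary,

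$$
|e^{P+R}-1-P|\le|e^P-1-P|+|e^R-1|\le\tfrac12|P|^2+e^{|R|}-1 .
$$

By (2), we may therefore replace (5) by

$$
\big|\mathbb E_Ue^W-1\big|\le18a^2\sigma^6+6b\sigma^4+2(3eb\sigma^4)^2,
$$

and (6) follows. Step 3 applies to $\operatorname{Re}g=-\frac12x^\top Hx+\operatorname{Re}R$, with $b$ in place of $a+b$. Finally, $\mathcal E\subset\{|x|\le\delta\}$ for large $n$, so the remaining region contributes exactly $T$. ∎

Assumptions 8–10 of [1] give the required derivative bounds, and Assumption 7 gives $|T|=O(\varepsilon)$. Section 5 of [1] takes $\alpha<1$ and $\alpha<(4-2c_4)/(5+4c_\infty)$, which give the two required limits. So as $n,p\to\infty$, Theorem 3 yields the bound $1+O(\varepsilon)$ of [1, Theorem 5.1].

### Marginal posterior densities

The ratio of a one-dimensional marginal posterior density at $\psi$ to its Laplace approximation is $J_\psi/J$. Here $J_\psi$ is the analogue of $J$ for the integral over the $p-1$ nuisance parameters, and we write $T_\psi$ for its tail.

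Suppose both integrals satisfy (H2)–(H4) with $M_3,M_4=O(n)$. Suppose also that $p\to\infty$ and that $p^2/n$, $T$ and $T_\psi$ tend to $0$. Two applications of Theorem 1 give

$$
J_\psi/J=1+O\big(p^2/n+T+T_\psi\big).
$$

This implies Theorems 4.1 and 4.2 of [1], whose error bounds are at least $p^2\log^2n/n$. It needs neither their orthogonal parametrization nor their Assumptions 5 and 6.

## 5. Sharpness

Below, $Z$ is a standard Gaussian vector.

**The rate $p^2/n$ is optimal.** We use the example of [3], namely $g(x)=-n(|x|^2/2+|x|^4/24)$. It satisfies (H2)–(H4) with $M_3=M_4=n$. When $p^2\le n$, the tail $T$ is exponentially small in $n$, while

$$
1-J=\mathbb E\big[1-e^{-|Z|^4/(24n)}\big]
\ge\Pr\big(|Z|^2\ge p/2\big)\big(1-e^{-p^2/(96n)}\big)\ge c\,\frac{p^2}n
$$

for an absolute constant $c>0$.

**Theorem A can fail for bounded $p$.** Take $p=1$ and $0<\eta<1$. Choose a smooth function $\chi$ that vanishes on $(-\infty,0]$ and satisfies $0\le\chi''\le1$ and $\chi(1)>0$. Put

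$$
g(x)=-\tfrac12\eta nx^2-\eta\,\chi\big(\sqrt n\,x-\sqrt{2\log n}\big).
$$

Then (H2) holds with $\eta_1=\eta$ and $\eta_2=2\eta$, and $T$ is exponentially small. The third and fourth derivatives vanish on the ball in (H4). So all hypotheses of Theorem A except $p\to\infty$ hold with $c_3=c_4=1$, $\alpha=c_\infty=0$ and $\varepsilon=1/n$. However,

$$
1-J\ge\big(1-e^{-\eta\chi(1)}\big)\Pr\Big(Z\ge\sqrt\eta\,\big(\sqrt{2\log n}+1\big)\Big)=n^{-\eta+o(1)},
$$

which is not $O(1/n)$. Thus some term of the form $n^{-c\eta_1p}$ is necessary in Theorem 1.

This term comes only from the small radius in (H4). If (H4) holds for $|x|^2\le2\kappa p\log n/n$ with a constant $\kappa$, replace $\log n$ by $\kappa\log n$ in the definition of $\tau$. The same proof then gives $n^{-\kappa\eta_1p/4}$. In particular, for fixed $p$ with $M_3,M_4=O(n)$ and (H4) valid on a fixed ball, we recover the classical error $O(1/n+T)$.
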